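\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{A unique and learnable mean field equilibrium\\ need not be the limit of the $N$-player game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that uniqueness of the solution to the mean field game system does not imply convergence of the $N$-player game. We construct a smooth potential game which has a single mean field equilibrium for every initial distribution. This equilibrium minimizes the potential and is found by fictitious play, that is, by the generalized conditional gradient algorithm. Yet the closed-loop Nash equilibrium stays near it with exponentially small probability, the Nash values do not converge to the mean field value, and the empirical measure remains random as $N\to\infty$. In a second, non-potential game, convergence fails for open-loop and closed-loop equilibria alike, and we compute to leading order the strategy with which the players start instead. Both examples persist under small perturbations of the coupling.
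\end{abstract}

\section{Introduction}

Mean field games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, replace a differential game between $N$ similar players with a system of two partial differential equations. In applications one checks that this system has a single solution, computes it, and reads it as the behavior of a large finite population. This article shows that the last step can be wrong, even when the finite game has a single equilibrium too.

\paragraph{Framework} The players move on the circle during a finite time. Each has its own Brownian motion, and there is no common noise. The controls are bounded and the players interact only through a smooth terminal cost, which does not depend on $N$. For each $N$, the Nash system has a unique classical solution.

\paragraph{Potential mean field games and learning} Fictitious play was introduced in mean field games by Cardaliaguet and Hadikhanloo \cite{CH}, to explain how a population can find an equilibrium. Bonnans, Lavigne and Pfeiffer \cite{BLP} identified it with the generalized conditional gradient algorithm and obtained convergence rates in convex potential games. Linear rates were then proved in \cite{LP}, and in \cite{YCLZ} for monotone games without a potential. For smooth monotone couplings, the equilibrium which is learned is also the limit of the $N$-player game \cite{CDLL}. We ask whether this remains true when one keeps uniqueness and learnability but drops monotonicity.

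\paragraph{The many-player limit} Without monotonicity, the limit points of Nash equilibria are known to be \emph{weak} mean field equilibria, in which the flow of measures may be random \cite{Fischer,Lacker16,Lacker20}. Some weak equilibria are not mixtures of solutions to the mean field game system, and they can be reached by approximate Nash equilibria \cite{Lacker16,Lacker20}. For exact equilibria, the limit has been identified in several models \cite{BZ,CDFP,CD,DJS,DFT}. In each of them it is a solution to the system or a mixture of solutions, and the difficulty is to decide which one. For potential games, the conjectured answer is the minimizer of the potential. It has been confirmed for open-loop equilibria of linear-quadratic games by Cecchin and Dianetti \cite{CD}, and of submodular games by Daudin, Jackson and Seeger \cite{DJS}, who leave the closed-loop case open.

\paragraph{Related counterexamples} Cardaliaguet and Rainer \cite{CR} gave an ergodic game with one mean field equilibrium and many limits. Their finite game has many equilibria, sustained by punishment strategies. Huang and Zhou \cite{HZ} found linear-quadratic games whose mean field problem is solvable although the Riccati equations of the finite game have no solution bounded uniformly in $N$. Closest to our second example, Graber and M\'esz\'aros \cite{GM} reduced a class of deterministic mean field games to a conservation law, and observed that its entropy solution may fail to select an equilibrium. To our knowledge, no example was available in which the exact and unique equilibria of the finite games avoid every solution to the mean field game system.

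\paragraph{Contributions} We give two such examples. In both, the system has a single solution and fictitious play converges to it from any initial belief.
\begin{enumerate}
\item The first game is potential, and uniqueness holds for \emph{every} initial distribution. The closed-loop equilibrium follows the mean field equilibrium with probability at most $e^{-cN}$. Its values stay away from the mean field value, and the law of large numbers fails (Theorem \ref{thm:potential}).
\item The second game is not potential, and its coupling is as small as we like in amplitude. The mean field equilibrium tells the players to do nothing. In the open-loop and in the closed-loop equilibrium they do move, with a strategy that we compute to leading order up to a critical time, and the final distribution is random (Theorem \ref{thm:both}).
\end{enumerate}
Both results hold on an open set of smooth terminal couplings. The examples exploit the fact that the mean field game system is posed from time $0$ only, whereas a Markov equilibrium also solves all later subgames. We arrange for the mean field equilibrium to pass through a state from which the finite game continues in a different way.

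To prove this we must control the Nash system across a shock of the master equation, where single players have an influence of order one. The tool is a comparison with a test player who has no influence, valid at every configuration of the players and without monotonicity (Lemma \ref{lem:nash}). It rests on a divergence estimate for high-dimensional parabolic systems (Lemma \ref{lem:trace}). Value functions in a random environment are standard \cite{CDLL,Lacker20}, and so is the idea that noise limits the average influence of the players \cite{AS,FLP}. The link between selection and Burgers' equation comes from \cite{CDFP,DFT}.

\paragraph{Plan of the paper} Section \ref{sec:data} describes the games. Section \ref{sec:estimates} contains the estimates on the Nash system. In Section \ref{sec:mfg} we construct the two examples and study their mean field equilibria. The non-convergence results are in Section \ref{sec:results}. Two parabolic estimates are proved in the appendix.

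\section{Data and main assumptions}\label{sec:data}

\subsection{Notations}

\paragraph{Sets} We set $\T=\R/2\pi\mathbb{Z}$, with Lebesgue measure normalized to have mass one. The set $\mathcal P$ of probability measures on $\T$ carries the Wasserstein distance $\bd$ of order one, and $\langle\psi,m\rangle=\int\psi\dd m$. We denote by $S_t$ the heat semigroup $e^{t\partial_{xx}}$ on $\T$. For two functions $\phi$ and $\chi$ introduced below, we write $\phi_t=S_{T-t}\phi$ and $\chi_t=S_{T-t}\chi$, where $T>0$ is the horizon.

\paragraph{Configurations} For $\bx\in\T^N$ we set $m^N_\bx=\frac1N\sum_j\delta_{x_j}$ and $m^{N,i}_\bx=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}$. A function of $m$ is viewed as a function of $\bx$ by taking $m=m^N_\bx$. The symbols $\partial_j$, $\nabla$ and $\Delta$ refer to $\bx$. If $f$ takes values in a Hilbert space, we set $|\nabla f|^2=\sum_j\|\partial_jf\|^2$.

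\paragraph{Couplings} A \emph{smooth coupling} is a map $\Gamma\colon\T\times\mathcal P\to\R$ which is a $C^\infty$ function of $x$ and of finitely many moments $\langle\psi,m\rangle$, with $\psi\in C^\infty(\T)$. We measure its size by
\[
\|\Gamma\|=\sup_m\|\Gamma(\cdot,m)\|_{C^4}+\sup_{m\ne m'}\frac{\|\Gamma(\cdot,m)-\Gamma(\cdot,m')\|_{C^4}}{\bd(m,m')}.
\]

\subsection{Coupled system and assumptions}

Fix a smooth nondecreasing function $\mathsf h$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The terminal cost is
\begin{equation}\tag{A1}\label{A1}
G(x,m)=\Theta(m)\big(K+g(x)\big)+\Gamma(x,m),\qquad
\Theta(m)=\mathsf h\Big(\frac{\langle\phi,m\rangle-\ell}{\kappa}\Big).
\end{equation}
Here $\phi,g\in C^\infty(\T)$, $K\ge0$, $\ell\in\R$, $\kappa>0$, and $\Gamma$ is a smooth coupling with $\|\Gamma\|\le1$. Thus the cost $K+g$ is switched on when $\langle\phi,m\rangle$ passes the threshold $\ell$. The term $\Gamma$ is a perturbation; the reader may take $\Gamma=0$.

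The Hamiltonian $H\in C^\infty(\R)$ has bounded derivatives of every order $\ge1$, and for some $R>0$,
\begin{equation}\tag{A2}\label{A2}
0\le H''\le1,\qquad H(p)=p^2/2\ \text{ for }|p|\le R,\qquad R\ge\|g'\|_\infty .
\end{equation}
We set $A=\sup|H'|$. The running cost is $L(a)=\sup_p(-ap-H(p))$. It equals $a^2/2$ for $|a|\le R$ and is infinite for $|a|>A$.

Given $m_0\in\mathcal P$, the mean field game system is
\begin{equation}\tag{MFG}\label{MFG}
\begin{cases}
\text{(i)}\quad -\partial_tu-\partial_{xx}u+H(\partial_xu)=0, & u(T)=G(\cdot,m_T),\\
\text{(ii)}\quad \partial_tm-\partial_{xx}m-\partial_x\big(H'(\partial_xu)\,m\big)=0, & m(0)=m_0 .
\end{cases}
\end{equation}
For $f\in C^\infty(\T)$, let $\mathsf u[f]$ solve (i) with $u(T)=f$, and let $\mathsf m[f]$ be the resulting solution to (ii). Adding a constant to $f$ does not change $\mathsf m[f]$. For $\vartheta\in[0,1]$ we set
\[
u^\vartheta=\mathsf u[\vartheta g],\qquad m^\vartheta=\mathsf m[\vartheta g].
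\]
In particular $u^0=0$ and $m^0_t=S_tm_0$.

\paragraph{Fictitious play} Starting from any flow of measures $\mu^0$, it is the iteration
\[
\mu^{k+1}=(1-\delta_k)\mu^k+\delta_k\,\mathsf m[G(\cdot,\mu^k_T)],\qquad
\delta_k\in[0,1],\quad\delta_0=1,\quad\textstyle\sum_k\delta_k=\infty .
\]
This includes the rates $1/(k+1)$ and $2/(k+2)$ of \cite{BLP}.

\subsection{The game with $N$ players}

Player $i$ controls $\mathrm dX^i_t=\alpha^i_t\dd t+\sqrt2\dd B^i_t$ and minimizes
\[
\E\Big[\int_0^TL(\alpha^i_t)\dd t+G(X^i_T,m^{N,i}_{\bX_T})\Big].
\]
The Brownian motions are independent. The initial positions are i.i.d.\ with law $m_0$ and independent of them. We write $m^N_t=m^N_{\bX_t}$.

\paragraph{Closed-loop equilibrium} The Nash system is
\begin{equation}\label{Nash}
-\partial_tv^i-\Delta v^i+H(\partial_iv^i)+\sum_{j\ne i}H'(\partial_jv^j)\,\partial_jv^i=0,\qquad
v^i(T,\bx)=G(x_i,m^{N,i}_\bx).
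\end{equation}
It is a semilinear parabolic system whose nonlinearity grows at most linearly in the gradient. It has a unique classical solution, which is smooth, and the feedbacks $\alpha^i=-H'(\partial_iv^i)$ form a Nash equilibrium \cite{CDLL,LSU}. We call it the closed-loop equilibrium. Open-loop equilibria are only used in Section \ref{sec:both}, and are described there.

Given equilibrium feedbacks $\alpha=(\alpha^j)_j$, we set
\[
\LL=\partial_t+\Delta+\alpha\cdot\nabla,\qquad
\Theta_T=\Theta(m^N_T),\qquad
\theta(t,\bx)=\E_{t,\bx}[\Theta_T],
\]
where $\E_{t,\bx}$ refers to the equilibrium dynamics started from $\bx$ at time $t$. Then $\LL\theta=0$ and $0\le\theta\le1$. Since $\LL\theta^2=2|\nabla\theta|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{influence}
\E_{t,\bx}\int_t^T\frac1N\sum_j|\partial_j\theta|\dd s\le\sqrt{T/N}.
\end{equation}

\paragraph{Convention on constants} The generic constant $C$ depends on $H$, $T$, $\phi$, and an upper bound for $\|g\|_{C^4}$. It does not depend on $N$, $K$ or $\Gamma$. The constant $C_G$ may depend on all the data, but not on $N$. We write $o(1)$ for a quantity which tends to $0$ as $N\to\infty$, uniformly in $(t,\bx)$, the data being fixed.

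\section{Estimates for the $N$-player game}\label{sec:estimates}

In this section we consider the closed-loop equilibrium.

\subsection{The problem of a test player}

Imagine one more player, at position $y$, who observes $\bX$ but does not affect it. Her value is $W=K\theta+V$, where $V(t,y,\bx)$ is the smooth solution to
\begin{equation}\label{eqV}
-\LL V-\partial_{yy}V+H(\partial_yV)=0,\qquad
V(T,y,\bx)=\Theta(m^N_\bx)g(y)+\Gamma(y,m^N_\bx).
\end{equation}
The function $W$ solves the same equation, with terminal value $G(y,m^N_\bx)$. We regard $V$ and $W$ as functions of $(t,\bx)$ with values in the Sobolev space $H^2(\T)\subset C^1(\T)$.

\begin{lemma}\label{lem:test}
For all $(t,\bx)$ and all $\vartheta\in[0,1]$, we have $\|V(t,\cdot,\bx)\|_{C^4}\le C$ and
\[
\|V(t,\cdot,\bx)-u^\vartheta(t)\|_{C^4}\le C\big(\|g\|_{C^4}\,\E_{t,\bx}|\Theta_T-\vartheta|+\|\Gamma\|\big).
\]
\end{lemma}

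\begin{proof}
The drift $\alpha$ does not depend on $y$. It\^o's formula therefore gives
\begin{equation}\label{mild}
V(t,\cdot,\bx)=\E_{t,\bx}\Big[S_{T-t}V(T,\cdot,\bX_T)-\int_t^TS_{s-t}H\big(\partial_yV(s,\cdot,\bX_s)\big)\dd s\Big].
\end{equation}
Recall that $\|S_sf\|_{C^{k+1}}\le Cs^{-1/2}\|f\|_{C^k}$ for $s\le T$. Set $M_k(t)=\sup_\bx\|V(t,\cdot,\bx)\|_{C^k}$. Let $k\le3$, and if $k\ge1$ assume that $M_k\le C$. Then $\|H(\partial_yV)\|_{C^k}\le C(1+M_{k+1})$, so that
\[
M_{k+1}(t)\le C+C\int_t^T(s-t)^{-1/2}M_{k+1}(s)\dd s .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} yields $M_{k+1}\le C$. By induction, $M_4\le C$. The same bound holds for $u^\vartheta$.

It follows that $\|H(\partial_yV)-H(\partial_yu^\vartheta)\|_{C^3}\le C\|V-u^\vartheta\|_{C^4}$. By \eqref{mild} and the Markov property, the function $e(s)=\E_{t,\bx}\|V(s,\cdot,\bX_s)-u^\vartheta(s)\|_{C^4}$ satisfies
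\[
e(s)\le\|g\|_{C^4}\,\E_{t,\bx}|\Theta_T-\vartheta|+\|\Gamma\|+C\int_s^T(s'-s)^{-1/2}e(s')\dd s'.
\]
We conclude with the same Gronwall lemma.
\end{proof}

\subsection{Comparison with the Nash system}

We set
\[
r^i(t,\bx)=v^i(t,\bx)-W(t,x_i,\bx),\qquad
q^i(t,\bx)=\partial_iv^i(t,\bx)-\partial_yV(t,x_i,\bx).
\]
Below, $\partial_iV(x_i)$ denotes the derivative of $V(t,y,\bx)$ with respect to the $i$-th coordinate of $\bx$, evaluated at $y=x_i$, and similarly for other derivatives. With this notation,
\begin{equation}\label{feedback}
\partial_iv^i=\partial_yV(x_i)+q^i,\qquad q^i=K\partial_i\theta+\partial_iV(x_i)+\partial_ir^i .
\end{equation}

\begin{lemma}\label{lem:nash}
For all $(t,\bx)$,
\[
\sum_i|r^i|^2+\E_{t,\bx}\int_t^T\sum_i|q^i|^2\dd s\le C_G,\qquad
\frac1N\sum_i|\partial_ir^i|\le C_GN^{-1/4}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: bounds on $W$.} By Lemma \ref{lem:test}, $W$ and $\LL W$ are bounded by $C_G$ in $H^2(\T)$. The identity $\LL\|W\|^2=2\langle W,\LL W\rangle+2|\nabla W|^2$ gives $\E_{t,\bx}\int_t^T|\nabla W|^2\le C_G$. Since $|\alpha|\le A\sqrt N$ and $|\nabla W(T)|\le C_G$, Lemma \ref{lem:grad} with a constant weight gives $|\nabla W|\le C_G\sqrt N$.

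\step{Step 2: equation for $\mathbf r=(r^i)_i$.} Let $p^i=\partial_yW(x_i)$. By \eqref{Nash}, $\LL v^i=H(p^i+q^i)+\alpha^i(p^i+q^i)$. By the chain rule and \eqref{eqV},
\[
\LL\big[W(t,x_i,\bx)\big]=H(p^i)+\alpha^ip^i+2\,\partial_i\partial_yW(x_i).
\]
Hence $|\LL r^i|\le2A|q^i|+2|\partial_i\partial_yW(x_i)|$. As $q^i=\partial_iW(x_i)+\partial_ir^i$, the vector $\mathbf q=(q^i)_i$ satisfies $|\mathbf q|\le|\nabla\mathbf r|+C|\nabla W|$, and
\begin{equation}\label{Lr}
|\LL\mathbf r|\le2A|\nabla\mathbf r|+C|\nabla W| .
\end{equation}
At time $T$ we have $r^i=G(x_i,m^{N,i}_\bx)-G(x_i,m^N_\bx)$. This function and each of its first derivatives are bounded by $C_G/N$. Thus $|\mathbf r(T)|\le C_GN^{-1/2}$ and $|\nabla\mathbf r(T)|\le C_G$.

\step{Step 3: energy estimate.} By \eqref{Lr}, $\LL|\mathbf r|^2\ge|\nabla\mathbf r|^2-C|\mathbf r|^2-|\nabla W|^2$. Gronwall's lemma and Step 1 give $|\mathbf r|^2+\E_{t,\bx}\int_t^T|\nabla\mathbf r|^2\le C_G$. The first claim follows.

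\step{Step 4: diagonal derivatives.} By \eqref{Lr}, Step 1 and Lemma \ref{lem:grad}, we have $|\nabla\mathbf r|\le C_G\sqrt N$. Therefore $|\LL\mathbf r|\le C_G\sqrt N$ and $\E_{t,\bx}\int_t^T|\LL\mathbf r|^2\le C_G$. For any fixed signs $s_i=\pm1$, Lemma \ref{lem:trace} applies to the field $(s_ir^i)_i$ and gives $|\sum_is_i\partial_ir^i|\le C_GN^{3/4}$ everywhere. At a given point, we take for $s_i$ the sign of $\partial_ir^i$.
\end{proof}

\begin{lemma}\label{lem:lln}
For all $\psi\in C^\infty(\T)$, $t\in[0,T]$ and $\vartheta\in[0,1]$,
\[
\E|\langle\psi,m^N_t-m^\vartheta_t\rangle|\le\|\psi'\|_\infty\big(C\,\E|\Theta_T-\vartheta|+C\|\Gamma\|+C_GN^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $b=-H'(\partial_xu^\vartheta)$, and let $\zeta$ solve $\partial_s\zeta+\partial_{xx}\zeta+b\,\partial_x\zeta=0$ on $[0,t]$ with $\zeta(t)=\psi$. Then $|\partial_x\zeta|\le C\|\psi'\|_\infty$, and $\langle\psi,m^N_t-m^\vartheta_t\rangle$ equals
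\[
\langle\zeta(0),m^N_0-m_0\rangle+\frac1N\sum_j\int_0^t\partial_x\zeta(s,X^j_s)\Big(\big(\alpha^j-b(s,X^j_s)\big)\dd s+\sqrt2\dd B^j_s\Big).
\]
The initial term and the martingale are of order $N^{-1/2}$. Moreover $|\alpha^j-b|\le\|V-u^\vartheta\|_{C^1}+|q^j|$, which is controlled by Lemmas \ref{lem:test} and \ref{lem:nash}.
\end{proof}

\section{Properties of the solution to the mean field game system}\label{sec:mfg}

In both examples, all best responses end on the same side of the threshold.

\begin{lemma}\label{lem:learn}
Let $\varrho>0$. Assume either that $\langle\phi,m^\vartheta_T\rangle\ge\ell+\kappa+\varrho$ for all $\vartheta\in[0,1]$, and set $\vartheta^*=1$, or that $\langle\phi,m^\vartheta_T\rangle\le\ell-\kappa-\varrho$ for all $\vartheta\in[0,1]$, and set $\vartheta^*=0$. There is a constant $C$ such that, if $C\|\Gamma\|\le\min(1,\varrho)$, then \eqref{MFG} has a unique solution $(\bar u,\bar m)$, and fictitious play converges to $\bar m$ from any $\mu^0$. Moreover $\Theta(\bar m_T)=\vartheta^*$ and $\sup_t\bd(\bar m_t,m^{\vartheta^*}_t)\le C\|\Gamma\|$.
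\end{lemma}

\begin{proof}
The argument of Lemma \ref{lem:test} shows that $f\mapsto\mathsf u[f]$ is Lipschitz on bounded sets of $C^4$. Driving two trajectories with the same noise, we deduce that
\begin{equation}\label{lipm}
\sup_t\bd(\mathsf m_t[f_1],\mathsf m_t[f_2])\le C\|f_1-f_2\|_{C^4}.
\end{equation}
Solutions to \eqref{MFG} correspond to fixed points of $\mathcal B(m)=\mathsf m_T[G(\cdot,m)]$. Let $\mathcal K$ be the closed convex set $\{\langle\phi,m\rangle\ge\ell+\kappa\}$ in the first case, and $\{\langle\phi,m\rangle\le\ell-\kappa\}$ in the second. By \eqref{lipm}, $\mathcal B(m)$ is within $C\|\Gamma\|$ of $m^{\Theta(m)}_T$, so $\mathcal B$ maps $\mathcal P$ into $\mathcal K$. On $\mathcal K$ we have $\Theta=\vartheta^*$, so $\mathcal B$ is $\frac12$-Lipschitz there. It thus has a unique fixed point $\bar m_T$.

Since $\delta_0=1$, we have $\mu^k_T\in\mathcal K$ for $k\ge1$. By convexity of $\bd$, $\bd(\mu^{k+1}_T,\bar m_T)\le(1-\delta_k/2)\,\bd(\mu^k_T,\bar m_T)$, so $\mu^k_T\to\bar m_T$. By \eqref{lipm} the best responses converge to $\bar m$, and so do their averages $\mu^k$. The last estimate also follows from \eqref{lipm}.
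\end{proof}

\subsection{A potential game}

Take $g=-\phi$ and $\Gamma=0$. Let $\mathsf H$ be a primitive of $\mathsf h$ and set $\mathcal G(m)=-\kappa\,\mathsf H\big((\langle\phi,m\rangle-\ell)/\kappa\big)$. For every $K$, the function $\mathcal G$ is a primitive of $G$ in the sense of \cite{BLP}:
\[
\mathcal G(m_2)-\mathcal G(m_1)=\int_0^1\big\langle G(\cdot,sm_2+(1-s)m_1),\,m_2-m_1\big\rangle\dd s .
\]
The constant $K$ is not an artificial addition. With $\tilde\phi=\phi-K$, we have $\mathcal G(m)=\mathsf g(\langle\tilde\phi,m\rangle)$ for a smooth function $\mathsf g$, and $G(x,m)=\mathsf g'(\langle\tilde\phi,m\rangle)\,\tilde\phi(x)$. The potential problem is
\begin{equation}\tag{P}\label{P}
\inf_{(m,b)}\ \int_0^T\langle L(b_t),m_t\rangle\dd t+\mathcal G(m_T),\qquad
\partial_tm-\partial_{xx}m+\partial_x(bm)=0,\quad m(0)=m_0 .
\end{equation}

We look for a function $\phi$ with the following property. A population which maximizes $\phi$ until some time $t_1$, and then stops controlling, ends with a lower average of $\phi$ than a population which never acts.

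\begin{lemma}\label{lem:ex1}
There exist $\phi$, $T$, $t_1\in(0,T)$, $\ell$, $\kappa$ and $\gamma>0$ such that, for $g=-\phi$, for every $H$ satisfying \eqref{A2} and every $m_0\in\mathcal P$,
\begin{equation}\label{ex1}
\langle\phi,m^\vartheta_T\rangle\ge\ell+\kappa+\gamma\quad\text{for all }\vartheta\in[0,1],\qquad
\langle\phi_{t_1},m^1_{t_1}\rangle\le\ell-\kappa-\gamma .
\end{equation}
For $\Gamma=0$, the flow $m^1$ with its drift is the unique minimizer of \eqref{P}.
\end{lemma}

\begin{proof}
\textit{Step 1: choice of $\phi$.} Let $\phi^\circ=\cos2x-\cos3x$. The change of variable $x\mapsto x+\pi$ gives
\[
\int e^{\phi^\circ/2}\cos x\dd x=-\int e^{\frac12\cos2x}\sinh\big(\tfrac12\cos3x\big)\cos x\dd x .
\]
Expand the right-hand side in power series. Every product of cosines has a nonnegative integral, and $\int\cos2x\cos3x\cos x\dd x>0$. The left-hand side is therefore negative. We take $\phi=\phi^\circ+\epsilon\cos x$, with $\epsilon>0$ so small that $\int e^{\phi/2}\cos x\dd x<0$. Since $S_{2s}\phi=\epsilon e^{-2s}\cos x+O(e^{-8s})$, there exist $s_1>0$ and $\gamma>0$ such that
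\[
\int(S_{2s_1}\phi)\,e^{\phi/2}\dd x=-4\gamma\int e^{\phi/2}\dd x .
\]

\step{Step 2: choice of $T$.} Let $\psi(t)=S_{T-t}e^{\vartheta\phi/2}$. We have $|2\partial_x\log\psi|\le\|\phi'\|_\infty\le R$, so the Hopf--Cole formulas hold:
\[
u^\vartheta=-2\log\psi,\qquad m^\vartheta_t=\psi(t)\,S_t\big(m_0/\psi(0)\big).
\]
Fix $s\ge0$ and let $T\to\infty$. Then $m^\vartheta_{T-s}$ converges to $S_se^{\vartheta\phi/2}/\int e^{\vartheta\phi/2}$, uniformly in $m_0$ and $\vartheta$. The limit of $\langle\phi,m^\vartheta_T\rangle$ is nonnegative, because $\int\phi=0$ and $\phi(e^{\vartheta\phi/2}-1)\ge0$. With $t_1=T-s_1$, the limit of $\langle\phi_{t_1},m^1_{t_1}\rangle$ is $-4\gamma$. We fix $T>s_1$ such that both errors are at most $\gamma/2$. Then \eqref{ex1} holds with $\ell=-2\gamma$ and $\kappa=\gamma/2$.

\step{Step 3: the minimizer.} By convex duality, $\mathcal G(m)=\min_{\vartheta\in[0,1]}\big(c(\vartheta)-\vartheta\langle\phi,m\rangle\big)$ for a continuous function $c$, and the minimum is attained only at $\vartheta=\Theta(m)$. So \eqref{P} is a joint minimization in $(\vartheta,m,b)$. For fixed $\vartheta$, the usual verification argument shows that the only minimizer is $m^\vartheta$ with its drift. The optimal value is continuous in $\vartheta$, so a joint minimizer exists. Any joint minimizer satisfies $\vartheta=\Theta(m^\vartheta_T)$, and this equals $1$ by \eqref{ex1}.
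\end{proof}

\subsection{A game with a small coupling}\label{sec:ex2}

Let $\phi,\chi\in C^\infty(\T)$ and $m_0\in\mathcal P$. Define
\[
\beta(t)=\langle\phi_t'\chi_t',m^0_t\rangle,\qquad B(t)=\int_t^T\beta(s)\dd s .
\]
The number $\beta(t)$ measures the effect on $\langle\phi,m_T\rangle$ of an effort made at time $t$ to increase $\chi$. We assume that, for some $t_1\in(0,T)$ and some $\xi$,
\begin{equation}\tag{A3}\label{A3}
\beta<0\text{ on }[0,t_1),\qquad\beta>0\text{ on }(t_1,T],\qquad B(0)<0,\qquad0<\xi<B(t_1)/2 .
\end{equation}
For instance, take $T=1$, $m_0$ uniform, $\phi=\cos x+\cos2x$ and $\chi=\cos2x-2\cos x$. Then $\beta(t)=2e^{-8(1-t)}-e^{-2(1-t)}$, $t_1=1-\frac16\ln2$, and $B(0)=\frac14(1-e^{-8})-\frac12(1-e^{-2})<0$.

For a small parameter $\eta>0$, we consider the data
\begin{equation}\label{data2}
K=0,\qquad g=-\eta\chi,\qquad\ell=\langle\phi,m^0_T\rangle+\eta\xi,\qquad\kappa=\eta^2,\qquad\|\Gamma\|\le\eta^2 .
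\end{equation}
For this game, the constants $C$ may also depend on $\chi$, $m_0$ and $\xi$, but not on $\eta$. We set
\[
Y(t,m)=\big(\langle\phi_t,m\rangle-\ell\big)/\eta,
\]
so that $Y(t,m^0_t)=-\xi$ and $\Theta(m)=\mathsf h(Y(T,m)/\eta)$.

\begin{lemma}\label{lem:ex2}
For $\eta$ small enough, the conclusions of Lemma \ref{lem:learn} hold with $\vartheta^*=0$.
\end{lemma}

\begin{proof}
We have $\|u^\vartheta\|_{C^4}\le C\eta$. Duhamel's formula then gives $\|u^\vartheta(t)+\eta\vartheta\chi_t\|_{C^4}\le C\eta^2$, and \eqref{lipm} gives $\bd(m^\vartheta_t,m^0_t)\le C\eta$. Hence
\[
Y(T,m^\vartheta_T)=-\xi-\frac1\eta\int_0^T\langle\phi_t'\,\partial_xu^\vartheta,m^\vartheta_t\rangle\dd t\le-\xi+\vartheta B(0)+C\eta\le-\xi+C\eta .
\]
We can apply Lemma \ref{lem:learn} with $\varrho=\eta\xi/2$.
\end{proof}

\section{Non-convergence results}\label{sec:results}

We use barriers twice, in the following way. Let $\bar\theta$ be a $C^{1,2}$ function with $\bar\theta>\theta$ at time $T$. If this inequality fails at some earlier time, there is a last time $t_0$ and a point $\bx_0$ at which the two functions are equal. We call $(t_0,\bx_0)$ a \emph{contact point}. Then $\theta\le\bar\theta$ on $[t_0,T]\times\T^N$, and
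\begin{equation}\label{contact}
\theta=\bar\theta,\qquad\nabla\theta=\nabla\bar\theta,\qquad\LL\bar\theta\ge\LL\theta=0\qquad\text{at }(t_0,\bx_0).
\end{equation}

\subsection{Closed-loop equilibria of the potential game}

Here $\phi,T,t_1,\ell,\kappa,\gamma$ are given by Lemma \ref{lem:ex1}, $g=-\phi$, and $H$ satisfies \eqref{A2}. Passing the threshold costs $K$ to everybody. This has no effect on \eqref{MFG}. The next lemma shows that, in the finite game, the players stay below the threshold whenever doing nothing keeps them there.

\begin{lemma}\label{lem:barrier1}
There exist positive constants $K_0$, $\epsilon_0$ and $c$ such that, if $K\ge K_0$, $\|\Gamma\|\le\epsilon_0$ and $N$ is large enough, then for all $(t,\bx)$,
\[
\langle\phi_t,m^N_\bx\rangle\le\ell-\kappa-\gamma/2\quad\Longrightarrow\quad\theta(t,\bx)\le e^{-cN}.
\]
\end{lemma}

\begin{proof}
Let $\epsilon=\gamma/(4+4T)$ and $\lambda=\epsilon/(2\|\phi'\|_\infty^2)$. Define
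\[
\Phi=\langle\phi_t,m^N_\bx\rangle-\ell+\kappa+\epsilon(1+T-t),\qquad\bar\theta=e^{\lambda N\Phi}.
\]
It suffices to prove that $\theta<\bar\theta$; the result then holds with $c=\lambda\gamma/4$. At time $T$ the inequality is true, since $\Theta>0$ implies $\Phi>0$. Assume that there is a contact point $(t_0,\bx_0)$.

\step{Step 1: the barrier.} We have $(\partial_t+\Delta)\Phi=-\epsilon$ and $N|\nabla\Phi|^2\le\|\phi'\|_\infty^2$. Therefore
\begin{equation}\label{Lbar}
(\partial_t+\Delta)\bar\theta^2\le0,\qquad
\LL\bar\theta\le\lambda N\bar\theta\Big(-\frac\epsilon2+\frac1N\sum_j\alpha^j\phi_t'(x_j)\Big).
\end{equation}

\step{Step 2: the feedbacks at the contact point.} Lemma \ref{lem:test} with $\vartheta=0$ gives $\|V\|_{C^4}\le C(\bar\theta+\|\Gamma\|)$ on $[t_0,T]\times\T^N$. Moreover $\|\LL V\|_{H^2}\le C$ and $|\nabla V(T)|\le C_GN^{-1/2}$. For $N$ large, we may thus apply Lemma \ref{lem:grad} to $V$, with the weight $\omega^2=C(\bar\theta^2+\|\Gamma\|^2)+1/N$. We obtain
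\[
\frac1N\sum_j|\partial_jV(x_j)|\le CN^{-1/2}|\nabla V|\le C\omega .
\]
At the contact point, $\partial_j\theta=\lambda\theta\phi_t'(x_j)$. By \eqref{feedback} and Lemma \ref{lem:nash},
\[
\partial_jv^j=\tau\phi_t'(x_j)+e_j,\qquad\tau=K\lambda\theta>0,\qquad
\frac1N\sum_j|e_j|\le C(\theta+\|\Gamma\|)+o(1).
\]

\step{Step 3: the drift.} We have $pH'(p)\ge0$ for all $p$. Taking $p=\partial_jv^j$ gives $\tau\alpha^j\phi_t'(x_j)\le A|e_j|$. Taking $p=\tau\phi_t'(x_j)$, and using that $H'$ is $1$-Lipschitz, gives $\alpha^j\phi_t'(x_j)\le\|\phi'\|_\infty|e_j|$. Hence
\[
\frac1N\sum_j\alpha^j\phi_t'(x_j)\le\min\Big(\frac A{K\lambda\theta},\|\phi'\|_\infty\Big)\frac1N\sum_j|e_j|
\le\frac C{K\lambda}+C\|\Gamma\|+o(1).
\]
The constant $C$ does not depend on $K$. For $K$ large, $\|\Gamma\|$ small and $N$ large, the right-hand side is less than $\epsilon/2$. By \eqref{Lbar} we get $\LL\bar\theta<0$, which contradicts \eqref{contact}.
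\end{proof}

\begin{theorem}\label{thm:potential}
There exist positive constants $K_0$, $\epsilon_0$, $\rho$ and $c$ such that the following holds for all $K\ge K_0$, all smooth couplings with $\|\Gamma\|\le\epsilon_0$, and all $m_0\in\mathcal P$.
\begin{enumerate}
\item The system \eqref{MFG} has a unique solution $(\bar u,\bar m)$, and fictitious play converges to $\bar m$ from any initial belief. If $\Gamma=0$, the game is potential and this solution is the unique minimizer of \eqref{P}.
\item For $N$ large enough, the closed-loop equilibrium satisfies
\[
\PP\Big(\sup_{t\in[0,T]}\bd(m^N_t,\bar m_t)\le\rho\Big)\le e^{-cN}.
\]
\item The empirical measure remains random: $\liminf_{N\to\infty}\Var\langle\phi,m^N_T\rangle\ge c$.
\item The values do not converge to the mean field value:
\[
\limsup_{N\to\infty}\frac1N\sum_i\E\big[v^i(0,\bX_0)\big]\le\langle\bar u(0),m_0\rangle-1 .
\]
\end{enumerate}
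\end{theorem}

\begin{proof}
\textit{Point 1.} This follows from Lemmas \ref{lem:learn} and \ref{lem:ex1}.

\step{Point 2.} Take $\rho=\gamma/(4\|\phi'\|_\infty)$, and $\epsilon_0$ so small that $\sup_t\bd(\bar m_t,m^1_t)\le\rho$. On the event under consideration, \eqref{ex1} implies both $\Theta_T=1$ and $\langle\phi_{t_1},m^N_{t_1}\rangle\le\ell-\kappa-\gamma/2$. Given $\bX_{t_1}$, the probability that $\Theta_T=1$ is at most $\theta(t_1,\bX_{t_1})$. We conclude with Lemma \ref{lem:barrier1}.

\step{Point 3.} Let $\vartheta_N=\E[\Theta_T]=\E[\theta(t_1,\bX_{t_1})]$. We use Lemma \ref{lem:barrier1} and \eqref{ex1}, then Markov's inequality and Lemma \ref{lem:lln} with $\vartheta=1$:
\[
\vartheta_N\le\PP\big(|\langle\phi_{t_1},m^N_{t_1}-m^1_{t_1}\rangle|>\gamma/2\big)+o(1)\le C(1-\vartheta_N+\|\Gamma\|)+o(1).
\]
If $\epsilon_0$ is small, it follows that $\liminf_N(1-\vartheta_N)\ge c_1$, with $c_1>0$ independent of $K$. Next, we use \eqref{ex1} and Lemma \ref{lem:lln} with $\vartheta=\vartheta_N$:
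\[
1-\vartheta_N\le\PP(\Theta_T<1)\le\PP\big(|\langle\phi,m^N_T-m^{\vartheta_N}_T\rangle|>\gamma\big)
\le C\big(\sqrt{\Var\Theta_T}+\|\Gamma\|\big)+o(1).
\]
After decreasing $\epsilon_0$, we find that $\liminf_N\Var\Theta_T$ is bounded below by a positive constant. This proves Point 3, because $\Theta_T$ is a Lipschitz function of $\langle\phi,m^N_T\rangle$.

\step{Point 4.} We have $v^i=K\theta+V(x_i)+r^i$. By Lemmas \ref{lem:test} and \ref{lem:nash}, the upper limit is at most $K(1-c_1)+C$. On the other hand $\Theta(\bar m_T)=1$, so $\bar u\ge K-C$. It suffices to take $K_0\ge(2C+1)/c_1$.
\end{proof}

\subsection{Open-loop and closed-loop equilibria of the second game}\label{sec:both}

We now assume \eqref{A2}, \eqref{A3} and \eqref{data2}, with $\eta$ small.

\paragraph{Open-loop equilibrium} In the open-loop game, each control is a process adapted to all the initial positions and Brownian motions. The function $L$ is $1$-strongly convex and $|\partial_{xx}G|\le C\eta$. For small $\eta$, the cost of each player is thus strictly convex in her own control. Since $|\partial_xG|\le R$, the equilibria are exactly the solutions to
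\begin{equation}\label{open}
\mathrm dX^i_t=\alpha^i_t\dd t+\sqrt2\dd B^i_t,\qquad
\alpha^i_t=-\E\big[\partial_xG(X^i_T,m^{N,i}_{\bX_T})\,\big|\,\mathcal F_t\big],
\end{equation}
where $(\mathcal F_t)_t$ is the filtration just described. This forward-backward system is non-degenerate and has smooth bounded data. It has a unique solution, of the form $\alpha^i_t=\alpha^i(t,\bX_t)$ with $\alpha^i$ smooth \cite{Delarue,MPY}. We define $\LL$ and $\theta$ with these feedbacks; \eqref{influence} remains true.

The only property of the equilibrium that we need is the following.

\begin{lemma}\label{lem:feedback}
For both the open-loop and the closed-loop equilibrium, at all $(t,\bx)$,
\[
\frac1N\sum_j\big|\alpha^j-\eta\,\theta\,\chi_t'(x_j)\big|\le C\eta^2+\frac{C\eta}N\sum_j|\partial_j\theta|+o(1).
\]
\end{lemma}

\begin{proof}
\textit{Open-loop case.} By \eqref{open}, $|\alpha^j|\le C\eta$ and
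\[
\big|\alpha^j-\eta\,\E_{t,\bx}[\Theta_T\,\chi'(X^j_T)]\big|\le\eta^2+C_G/N .
\]
Moreover $\LL\big(\theta\chi_t'(x_j)\big)=(\theta\alpha^j+2\partial_j\theta)\,\chi_t''(x_j)$. We apply It\^o's formula, average over $j$, and use \eqref{influence}.

\step{Closed-loop case.} Let $\tilde V=V+\eta\theta\chi_t$. Lemma \ref{lem:test} with $\vartheta=0$ gives $\|V\|_{C^4}\le C\eta$, so $\|H(\partial_yV)\|_{C^3}\le C\eta^2$. By \eqref{mild}, $\|\tilde V\|_{C^4}\le C\eta^2$. Hence $\LL\tilde V=-\partial_{yy}\tilde V+H(\partial_yV)$ is bounded by $C\eta^2$ in $H^2(\T)$. Lemma \ref{lem:grad} with a constant weight gives $|\nabla\tilde V|\le C\eta^2\sqrt N$ for $N$ large. By \eqref{feedback},
\[
\partial_jv^j+\eta\theta\chi_t'(x_j)=\partial_y\tilde V(x_j)+\partial_j\tilde V(x_j)-\eta\chi_t(x_j)\,\partial_j\theta+\partial_jr^j .
\]
We conclude with Lemma \ref{lem:nash}, since $H'$ is $1$-Lipschitz and equal to the identity on $[-R,R]$.
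\end{proof}

To localize near the flow $m^0$, we use the function
\[
D(t,m)=\sum_{n\in\mathbb Z}(1+n^2)^{-3}\,|\langle e^{inx},m-m^0_t\rangle|^2 .
\]
It satisfies $|\langle\psi,m-m^0_t\rangle|\le\|\psi\|_{H^3}\sqrt D$. As a function of $(t,\bx)$, it is of class $C^{1,2}$. Each coefficient $z_n=\langle e^{inx},m^N_\bx-m^0_t\rangle$ satisfies $(\partial_t+\Delta)|z_n|^2=-2n^2|z_n|^2+2n^2/N$. Therefore
\begin{equation}\label{LD}
|\partial_jD|\le\frac CN,\qquad\LL D\le\frac CN+\frac CN\sum_j|\alpha^j| .
\end{equation}
We also set $Z(m)=Y(t_1,m)+B(t_1)/2$. The next lemma shows that the sign of $Z$ at time $t_1$ decides the outcome.

\begin{lemma}\label{lem:barrier2}
For every $\epsilon\in(0,1)$, there exist $M>0$ and $\eta_\epsilon>0$ such that the following holds for $\eta\le\eta_\epsilon$. Let $w=3\epsilon(1+T)+MT\,D(t_1,\cdot)$. As $N\to\infty$, $\theta(t_1,\cdot)$ tends uniformly to $0$ on $\{Z\le-w\}$ and to $1$ on $\{Z\ge w\}$.
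\end{lemma}

\begin{proof}
\textit{Step 1: the barriers.} On $[t_1,T]$, the function $a(t)=\langle(\phi_t')^2,m^0_t\rangle$ is smooth and positive. Let $\lambda(t)=(\beta(t)+\epsilon)/(2a(t))$; it is positive and bounded by $C$. Let $\Lambda(s)=1/(1+e^{-s})$ and $\epsilon'\in(0,\eta]$. We define, for $t\in[t_1,T]$,
\begin{gather*}
\Phi_\pm=Y+\tfrac12B(t)\pm\big(2\epsilon(1+T-t)+M(T-t)D\big),\\
\theta_\pm=\Lambda\big(\eta^2N\lambda\Phi_\pm\big)\pm\epsilon'(1+T-t).
\end{gather*}
The constant $M\ge1$ is chosen below, and we assume that $\eta\le\min(\epsilon,1/M)$. We claim that $\theta_-<\theta<\theta_+$ for $N$ large. This implies the lemma, since $\epsilon'$ is arbitrary.

At time $T$, $\Theta>0$ implies $\Phi_+\ge\epsilon$, and $\Theta<1$ implies $\Phi_-\le-\epsilon$. So the claim holds at time $T$ for $N$ large. Assume that $\theta_+$ has a contact point with $t_0\ge t_1$. All the quantities below are evaluated there.

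\step{Step 2: the feedbacks.} By \eqref{LD}, $\eta N\partial_j\Phi_+=\phi_t'(x_j)+O(M\eta)$. Hence $|\partial_j\theta|=|\partial_j\theta_+|\le C\eta$. Since $\theta=\Lambda+O(\eta)$, Lemma \ref{lem:feedback} gives
\[
\frac1N\sum_j|\alpha^j-\eta\Lambda\chi_t'(x_j)|\le C\eta^2+o(1).
\]
It follows that $\LL D\le C\eta+o(1)$, and that
\begin{gather*}
\LL Y=\frac1{\eta N}\sum_j\alpha^j\phi_t'(x_j)=\Lambda\beta+O(\eta+\sqrt D)+o(1),\\
\eta^2N|\nabla\Phi_+|^2=a+O(M\eta+\sqrt D).
\end{gather*}

\step{Step 3: the contradiction.} Since $\Lambda''=(1-2\Lambda)\Lambda'$, we have
\[
\LL\theta_+=-\epsilon'+\eta^2N\lambda\Lambda'\Big(I+\frac{\lambda'}\lambda\Phi_+\Big),\qquad
I=\LL\Phi_++(1-2\Lambda)\lambda\,\eta^2N|\nabla\Phi_+|^2 .
\]
By Step 2,
\begin{align*}
I&\le\Lambda\beta-\frac\beta2-2\epsilon-MD+(1-2\Lambda)\frac{\beta+\epsilon}2+C(M\eta+\sqrt D)+o(1)\\
&\le-\frac{3\epsilon}2-MD+C\sqrt D+CM\eta+o(1).
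\end{align*}
We choose $M=1+C^2/(2\epsilon)$, so that $C\sqrt D\le\epsilon/2+MD$, and then $\eta_\epsilon$ such that $CM\eta_\epsilon\le\epsilon/2$. Then $I\le-\epsilon/2+o(1)$. If $|\Phi_+|\le N^{-1/2}$, the term $\lambda'\Phi_+/\lambda$ is $o(1)$. Otherwise that term is bounded and $N\Lambda'=o(1)$. In both cases $\LL\theta_+<0$ for $N$ large, which contradicts \eqref{contact}. For $\theta_-$, the same computation gives $\LL\theta_->0$ at a contact point, where we must have $\LL\theta_-\le0$.
\end{proof}

\begin{theorem}\label{thm:both}
Assume \eqref{A2}, \eqref{A3} and \eqref{data2}, and set
\[
\hat\vartheta=\frac{B(t_1)/2-\xi}{B(t_1)-B(0)}\in\Big(0,\frac12\Big).
\]
For $\eta$ small enough, the following holds for both the open-loop and the closed-loop equilibrium.
\begin{enumerate}
\item The system \eqref{MFG} has a unique solution $(\bar u,\bar m)$, and fictitious play converges to $\bar m$ from any initial belief. We have $\Theta(\bar m_T)=0$. If $\Gamma=0$, the equilibrium control is zero.
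\item There exists $\rho>0$ such that $\PP\big(\sup_t\bd(m^N_t,\bar m_t)\le\rho\big)\to0$ as $N\to\infty$.
\item Until time $t_1$, the players act as if the threshold were to be passed with probability $\hat\vartheta$, and this belief is correct:
\[
\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \Big(\big|\E[\Theta_T]-\hat\vartheta\big|+\E\int_0^{t_1}\frac1N\sum_j\Big|\frac{\alpha^j_t}\eta-\hat\vartheta\,\chi_t'(X^j_t)\Big|\dd t\Big)=0 .
\]
The limit in $\eta$ is uniform with respect to $\Gamma$.
\item The empirical measure remains random: $\liminf_{N\to\infty}\Var\langle\phi,m^N_T\rangle\ge\hat\vartheta\xi^2\eta^2/8$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Point 1.} This is Lemma \ref{lem:ex2}, which also gives $\sup_t\bd(\bar m_t,m^0_t)\le C\eta^2$.

\step{Point 2.} We have $Z(m^0_{t_1})=B(t_1)/2-\xi>0$ and $D(t_1,m^0_{t_1})=0$. Fix $\epsilon$ with $3\epsilon(1+T)<Z(m^0_{t_1})/2$. For $\eta$ small, $Z>w$ on a neighborhood of $\bar m_{t_1}$, and $\Theta=0$ on a neighborhood of $\bar m_T$. Given $\bX_{t_1}$, the probability that $\Theta_T=0$ is at most $1-\theta(t_1,\bX_{t_1})$. We conclude with Lemma \ref{lem:barrier2}.

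\step{Point 3.} Write $\theta_t=\theta(t,\bX_t)$, which is a martingale, and $Y_t=Y(t,m^N_t)$. By Lemma \ref{lem:feedback} and \eqref{influence},
\begin{equation}\label{meanfb}
\E\int_0^T\frac1N\sum_j|\alpha^j_t-\eta\theta_t\chi_t'(X^j_t)|\dd t\le C\eta^2+o(1).
\end{equation}
Then \eqref{LD} gives $\E[D(t,m^N_t)]\le C\eta+o(1)$. The fluctuation of $Y_0$ and the martingale part of $Y_t$ are $o(1)$ in $L^1$. It\^o's formula therefore yields, for all $t$,
\begin{equation}\label{Ydyn}
\E\Big|Y_t+\xi-\int_0^t\beta(s)\,\theta_s\dd s\Big|\le C\sqrt\eta+o(1).
\end{equation}
By the definition of $\hat\vartheta$, this means that $Z(m^N_{t_1})$ equals $\int_0^{t_1}\beta(s)(\theta_s-\hat\vartheta)\dd s$ up to the same error. We multiply by $\theta_{t_1}-\hat\vartheta$ and use the martingale property:
\[
\E\big[Z(m^N_{t_1})(\theta_{t_1}-\hat\vartheta)\big]\le-\int_0^{t_1}|\beta(s)|\,\E(\theta_s-\hat\vartheta)^2\dd s+C\sqrt\eta+o(1).
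\]
On the other hand, by Lemma \ref{lem:barrier2}, for $N$ large the two factors on the left have the same sign whenever $|Z|\ge w$. Their product is thus at least $-w$. Consequently, for every $\epsilon$ and every $\eta\le\eta_\epsilon$,
\[
\limsup_{N\to\infty}\int_0^{t_1}|\beta(s)|\,\E(\theta_s-\hat\vartheta)^2\dd s\le C(\epsilon+M\eta+\sqrt\eta).
\]
We let $\eta\to0$ and then $\epsilon\to0$. Since $|\beta|>0$ on $[0,t_1)$, we obtain
\[
\lim_{\eta\to0}\ \limsup_{N\to\infty}\int_0^{t_1}\E|\theta_s-\hat\vartheta|\dd s=0 .
\]
Point 3 follows from \eqref{meanfb} and from $\E[\theta_s]=\E[\Theta_T]$.

\step{Point 4.} By \eqref{Ydyn} and $B(0)<0$, we have $\E[Y_T]\le-\xi+C\sqrt\eta+o(1)$. By Point 3, for $\eta$ small and $N$ large,
\[
\PP(Y_T>-\eta)\ge\E[\Theta_T]\ge\hat\vartheta/2 .
\]
On this event $Y_T-\E[Y_T]\ge\xi/2$. Hence $\Var Y_T\ge\hat\vartheta\xi^2/8$.
\end{proof}

\begin{remark}
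The following picture is heuristic and is not used in the proofs. In the second game, $\theta$ behaves like a solution to $\partial_t\theta+\beta\theta\,\partial_Y\theta+\frac{a}{\eta^2N}\partial_{YY}\theta=0$. Going backward from $T$, the characteristics cross and a shock forms. At $t_1$ the coefficient $\beta$ changes sign. The characteristics, which are the solutions to \eqref{MFG}, then uncross, and uniqueness is restored at time $0$. The viscous solution cannot undo the shock, which opens into a rarefaction fan. The number $\hat\vartheta$ is the value of this fan at the initial point.
\end{remark}

We end with some comments on the scope of the results. In both games, no subsequence of the empirical flows converges to a deterministic limit, and every limit point gives zero mass to a neighborhood of the only solution to \eqref{MFG}. Weak equilibria are therefore needed to describe the limits of exact Nash equilibria, even when the mean field game system is uniquely solvable. In both games, uniqueness fails for the subgame which starts from $\bar m_{t_1}$ at time $t_1$. The Lasry--Lions condition excludes this, so there is no conflict with \cite{CDLL}.

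We have not proved that the whole law of $(m^N_t)_{t\in[0,T]}$ converges. Our closed-loop estimates use the boundedness of the controls, although the bound is not active in the mean field equilibrium. Finally, the two theorems leave out open-loop equilibria of potential games. That case is the subject of \cite[Conjecture 1.4]{DJS}, which they neither prove nor disprove.

\appendix

\section{A priori bounds for parabolic systems in high dimension}

Let $\zeta$ be a standard Gaussian vector in $\R^N$. The heat semigroup on $\T^N$ is $\mathbf S_sf(\bx)=\E f(\bx+\sqrt{2s}\,\zeta)$. For a function $f$ with values in a Hilbert space, Gaussian integration by parts, Bessel's inequality and Jensen's inequality give
\begin{equation}\label{gauss}
\partial_j\mathbf S_sf=\frac{\E[\zeta_jf(\cdot+\sqrt{2s}\,\zeta)]}{\sqrt{2s}},\qquad
|\nabla\mathbf S_sf|^2\le\frac{\mathbf S_s\|f\|^2}{2s},\qquad
|\nabla\mathbf S_sf|^2\le\mathbf S_s|\nabla f|^2 .
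\end{equation}
We also use Duhamel's formula
\begin{equation}\label{duhamel}
f(t)=\mathbf S_hf(t+h)-\int_0^h\mathbf S_s\big[(\partial_t+\Delta)f\big](t+s)\dd s .
\end{equation}

\begin{lemma}\label{lem:grad}
Let $f$ be a $C^{1,2}$ function on $[t_0,T]\times\T^N$ with values in a Hilbert space. Let $\omega>0$ be a $C^{1,2}$ function with $(\partial_t+\Delta)\omega^2\le0$. Assume that, for some $b\ge0$,
\[
\|f\|\le\omega,\qquad\|(\partial_t+\Delta)f\|\le b\sqrt N\,|\nabla f|+N\omega,\qquad|\nabla f(T)|\le\sqrt N\,\omega(T).
\]
Then $|\nabla f|\le4(b+1)\sqrt N\,\omega$.
\end{lemma}

\begin{proof}
We have $\mathbf S_s\omega^2(t+s)\le\omega^2(t)$. Let $M$ be the maximum of $|\nabla f|/(\sqrt N\omega)$. Define $h_0$ by $\sqrt{2h_0N}=1/(2b+1)$, and take the gradient of \eqref{duhamel} with $h=\min(h_0,T-t)$. By \eqref{gauss}, the first term is at most $(2b+1)\sqrt N\omega$ if $h=h_0$, and at most $\sqrt N\omega$ if $h=T-t$. The integral is at most $\sqrt{2h_0}\,(bM+1)N\omega$. Hence $M\le2b+2+M/2$.
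\end{proof}

For a bounded vector field on $\T^N$, the previous lemma only bounds the divergence by a multiple of $N$. The next one improves on this.

\begin{lemma}\label{lem:trace}
Let $\LL=\partial_t+\Delta+\alpha\cdot\nabla$, with $\alpha$ smooth and $|\alpha|\le A\sqrt N$. Let $\mathbf f\colon[0,T]\times\T^N\to\R^N$ be smooth. Assume that, for some $C_0\ge1$ and all $(t,\bx)$,
\begin{gather*}
|\mathbf f|\le C_0,\qquad|\LL\mathbf f|\le C_0\sqrt N,\qquad\E_{t,\bx}\int_t^T|\LL\mathbf f|^2\dd s\le C_0^2,\\
|\mathbf f(T)|\le C_0N^{-1/2},\qquad|\nabla\mathbf f(T)|\le C_0 .
\end{gather*}
Then $|\Div\mathbf f|\le CN^{3/4}$, where $C$ depends only on $A$ and $C_0$.
\end{lemma}

\begin{proof}
For $\sigma\in(0,1/N]$, we set
\[
F_\sigma(t,\bx)=\zeta\cdot\mathbf f(t,\bx+\sqrt{2\sigma}\,\zeta),
\]
viewed as a function of $(t,\bx)$ with values in the space $L^2$ of square-integrable functions of $\zeta$.

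\step{Step 1: $\|F_\sigma\|_{L^2}\le CN^{1/4}$.} Let $\tau=N^{-1/2}$. Start the diffusion $\bX$ with generator $\LL$ at time $t$ from $\bx+\sqrt{2\sigma}\,\zeta$, with a Brownian motion independent of $\zeta$. Let $t'=\min(t+\tau,T)$. By It\^o's formula and the Cauchy--Schwarz inequality,
\[
\big|\mathbf f(t,\bx+\sqrt{2\sigma}\,\zeta)-\E[\mathbf f(t',\bX_{t'})\mid\zeta]\big|\le C_0\sqrt\tau .
\]
Since $\E|\zeta|^2=N$, it suffices to prove that $\E|\zeta\cdot\mathbf f(t',\bX_{t'})|^2\le C\sqrt N$. This is clear if $t'=T$, so we assume that $t'=t+\tau$.

Lift the process to $\R^N$ and let $U=\bX_{t'}-\bx$. Write
\[
\zeta=\nu U+\zeta',\qquad\nu=\frac{\sqrt{2\sigma}}{2(\sigma+\tau)} .
\]
We have $\nu^2\le\sigma/(2\tau^2)\le1/2$ and $\E|U|^2\le C(N\sigma+N\tau+N\tau^2)\le C\sqrt N$. So the term $\nu U$ contributes at most $C\sqrt N$.

It remains to estimate $J=\zeta'\cdot\mathbf f(t',\bx+U)$. Let $\PP$ be the law of $(\zeta,\bX)$ on $[t,t']$, and let $\mathbb Q$ be its law when the drift is removed. By Girsanov's theorem, the relative entropy of $\PP$ with respect to $\mathbb Q$ is at most $A^2N\tau/4$. Under $\mathbb Q$, the vector $\zeta'$ is centered Gaussian, with covariance at most the identity, and is independent of $U$. Given $U$, the variable $J$ is thus centered Gaussian with variance at most $C_0^2$, so $\E_{\mathbb Q}\exp(J^2/(4C_0^2))\le\sqrt2$. The entropy inequality gives
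\[
\E[J^2]\le4C_0^2\big(A^2N\tau/4+\log\sqrt2\big)\le C\sqrt N .
\]

\step{Step 2: $\|(\partial_t+\Delta)F_\sigma\|_{L^2}\le CN^{5/4}$.} For each value of $\zeta$,
\[
(\partial_t+\Delta)F_\sigma=\zeta\cdot\LL\mathbf f-\sum_j\alpha^j\partial_jF_\sigma,
\]
where $\LL\mathbf f$ and $\alpha$ are evaluated at $(t,\bx+\sqrt{2\sigma}\,\zeta)$. Hence
\[
\|(\partial_t+\Delta)F_\sigma\|_{L^2}\le C_0N+A\sqrt N\,|\nabla F_\sigma| .
\]
Moreover $|\nabla F_\sigma(T)|\le C_0\sqrt N$. By Step 1, Lemma \ref{lem:grad} applies with $\omega=CN^{1/4}$ and gives $|\nabla F_\sigma|\le CN^{3/4}$. Step 2 follows.

\step{Conclusion.} Take the divergence of \eqref{duhamel} for $\mathbf f$, with $h=\min(1/N,T-t)$. By the first formula in \eqref{gauss},
\[
\Div\mathbf f(t)=\Div\mathbf S_h\mathbf f(t+h)-\int_0^h\frac1{\sqrt{2\sigma}}\,\E\big[(\partial_t+\Delta)F_\sigma(t+\sigma)\big]\dd\sigma .
\]
If $h=1/N$, the first term equals $(2h)^{-1/2}\,\E[F_h(t+h)]$, which is bounded by $CN^{3/4}$ by Step 1. If $h=T-t$, it is bounded by $\sqrt N\sup|\nabla\mathbf f(T)|\le C_0\sqrt N$. The integral is bounded by $CN^{-1/2}N^{5/4}$ by Step 2.
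\end{proof}

\end{document}
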